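# Counting the simple modules of pointed Hopf algebras and of quantum groups at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Weyl integration formula that expresses the number of simple modules of a quantum algebra as an Euler-characteristic integral over a flag variety. We use it to count the simple modules of the pointed Hopf algebras $u(\mathcal D,\lambda,\mu)$ in any rank, with arbitrary linking and root vector parameters, under a centrality and a coprimality hypothesis. We also count the simple modules of the De Concini–Kac quantum group for every central character, at every root of unity of odd good order prime to the index of connection. This proves the numerical form of a conjecture of Lusztig without the prime-power assumption, and extends it to singular characters.

## 1. Results

We work over $\mathbb C$. Let $G$ be a simply connected semisimple group, with maximal torus $T$, negative Borel subgroup $B$, Weyl group $W$, and root and weight lattices $Q\subset P$. Put $\mathcal B=G/B$. We write $\mathrm{eu}$ for the Euler characteristic, and $\int f=\sum_n n\,\mathrm{eu}(f^{-1}(n))$ for a constructible function $f$. For a character $\xi$ of a central subalgebra of $U$, put $U_\xi=U/U\ker\xi$.

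### 1.1. What was known

By [AS], every finite-dimensional pointed Hopf algebra with abelian group $\Gamma$ of order prime to $210$ is some $u(\mathcal D,\lambda,\mu)$. Radford and Schneider [RS] showed that its simple modules are parametrized by $\widehat\Gamma$ when $\mu=0$ and the linking graph is bipartite. For $\mu\ne0$, highest weight theory is generally unavailable. The results I know of concern small rank, such as quantum planes [CK], or the quantum Borel algebra [DP].

When every vertex is linked, the problem includes that of the non-restricted modules of De Concini–Kac quantum groups. A conjecture of Lusztig [L2] predicts that the number of simple modules with a regular central character is the total Betti number of a Springer fibre. The modular analogue is proved in [BMR].

Following Backelin and Kremnizer [BK], Tanisaki proved the quantum statement when the order $\ell$ of the root of unity is a prime power, and without that restriction in type A [T1, T2]. Singular characters are not covered there. Vu [V] recently described the principal block of quantum Harish-Chandra bimodules, and lists localization beyond prime powers as a further goal.

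### 1.2. Quantum groups

Let $\ell>1$ be odd, prime to $|P/Q|$, and prime to $3$ in type $G_2$. Let $U$ be the simply connected De Concini–Kac quantum group at a primitive $\ell$-th root of unity, and $Z$ its Frobenius centre.

A character $\xi$ of $Z$ determines an element $g=g_sg_u\in G$. The centre of $U$ is generated by $Z$ and a copy of $\mathbb C[T]^W$. Its characters are the pairs $(\xi,t)$ with $t\in T/W$ and $t^\ell$ conjugate to $g_s$ [DKP]. We fix normalizations in §5.1. Put
$$Y_w(g)=\{hB\in\mathcal B: h^{-1}gh\in BwB\}.$$

**Theorem A.**

1. For every $\xi$,
$$|\mathrm{Irr}\,U_\xi|=\frac1{|W|}\sum_{w\in W}\mathrm{eu}(Y_w(g))\,\big|(P/\ell P)^w\big|.$$
2. Suppose also that no bad prime of $G$ divides $\ell$. Let $(\xi,t)$ be any central character, and conjugate $g$ so that $g_s=t^\ell$. Then $Z_G(t)$ is a Levi subgroup of $Z_G(g_s)$. Let $\mathcal P_t$ be a corresponding partial flag variety of $Z_G(g_s)$, and $\mathcal B_0$ its full flag variety. The number of simple modules with central character $(\xi,t)$ is
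$$\mathrm{eu}(\mathcal P_t^{g_u})=\dim H^*(\mathcal B_0^{g_u})^{W_t}.$$

Here $W_t$ is the stabilizer of $t$, acting by the Springer representation. The equality of the last two expressions is classical [BM].

### 1.3. Pointed Hopf algebras

Let $\mathcal D=(\Gamma,(g_i),(\chi_i),(a_{ij}))$ be a datum of finite Cartan type with $\Gamma$ finite. Put $q_{ij}=\chi_j(g_i)$ and $N_i=\operatorname{ord}q_{ii}$. As in [RS], $N_i$ is odd, greater than $3$, and prime to $3$ in type $G_2$. We also assume:

**(H)** $\chi_i^{N_i}=\varepsilon$, and $N_i$ is prime to the determinant of the Cartan matrix of the component of $i$.

Let $\lambda$ be any family of linking parameters, and $U=U(\mathcal D,\lambda)$. By (H), the group $\Gamma_0=\langle g_i^{N_i}\rangle$ and the powers $x_\alpha^{N}$ of the root vectors generate a central Hopf subalgebra $Z$. Here $N=N_i$ on the component of $i$.

The algebra $u(\mathcal D,\lambda,\mu)$ is the quotient of $U$ by relations $x_\alpha^N=u_\alpha(\mu)\in\mathbb C\Gamma_0$. It is therefore the product of the algebras $U_\xi$, where $\xi$ runs over $\widehat{\Gamma_0}$ and is extended by $\xi(x_\alpha^N)=\xi(u_\alpha(\mu))$.

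Let $G$ have Cartan matrix $(a_{ij})$ and Chevalley generators $\mathsf e_i,\mathsf f_i$. The answer has three ingredients.

* Put $\bar\Gamma=\Gamma/\Gamma_0$, $\Lambda=\bar\Gamma\times\widehat{\bar\Gamma}$ and $L=\bar\Gamma\times1$. The group $W$ acts on $\Lambda$ by $s_i(h,\chi)=(hg_i^{-m},\chi\chi_i^{-m})$, where $q_{ii}^m=\chi_i(h)\chi(g_i)$.

* Let $J$ be the set of linked vertices, and $\tau i$ the partner of $i\in J$. Let $R\subset G$ be the connected subgroup whose Lie algebra is generated by the positive root spaces outside the span of $J$ and the elements
$$\mathsf e_i+\Big(\frac{\lambda_{i,\tau i}}{q_{ii}-1}\Big)^{N_i}\mathsf f_{\tau i}\qquad(i\in J).$$
Its orbits on $\mathcal B$ are the sets $\Omega_w=RwB/B$ for $w\in W_R\backslash W$, where $W_R=\langle s_is_{\tau i}\rangle$ (§6.1).

* The characters of the braided Hopf subalgebra $\mathbb C[x_\alpha^N]$ form a unipotent group. There is a unique anti-isomorphism $n$ of this group onto the unipotent radical of $B$ that respects the root gradings and has $n(\xi)\equiv\prod_i\exp(\xi(x_i^{N_i})\mathsf f_i)$ modulo commutators. Put $g(\xi)=t\,n(\xi)$, where $t\in T$ satisfies $\alpha_i(t)=\xi(g_i^{N_i})$.

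**Theorem B.** For every linking $\lambda$ and every character $\xi$ of $Z$,
$$|\mathrm{Irr}\,U_\xi|=\frac1{|W|}\sum_{v,w\in W_R\backslash W}\mathrm{eu}\big(\Omega_v\cap g(\xi)\Omega_w\big)\,\big|v^{-1}L\cap w^{-1}L\big|.$$
In particular, this counts the simple $u(\mathcal D,\lambda,\mu)$-modules for all $\lambda$ and $\mu$.

If $\mu=0$, then $g(\xi)\in T$. Localizing at the $T$-fixed points gives $|\bar\Gamma|$ for each $\xi$, which recovers the count of [RS].

For two linked vertices, the closed orbit is a $(1,1)$-curve in $\mathbb P^1\times\mathbb P^1$. The count is $|\bar\Gamma|(N+1)/2N$ if this curve meets its translate in exactly one point, and $|\bar\Gamma|$ otherwise.

These theorems count simple modules. They do not give dimensions or Lusztig's multiplicity formula, and I make no claim when (H) fails.

### 1.4. Method

We spread the module category over $\mathcal B$, following the family of small quantum Borel subalgebras of Negron and Pevtsova [NP]. A quantum version of the decomposition of the diagonal in [KL] shows that this multiplies K-theory by $|W|$. We count the simple objects at each point by a leading-term argument, modelled on the use of normal quantum minors in [DP]. No localization theorem for $\mathcal D$-modules is needed.

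## 2. A family of categories over the flag variety

### 2.1. Standard facts

Each simple factor of $G$ may have its own root of unity $\zeta$, of order $\ell$ as in §1.2. Expressions such as $\ell P$ are read factor by factor.

Let $X=P\oplus\Lambda'$, with $\Lambda'$ a finite abelian group fixed by $W$, and put $\Lambda=X/\ell P$. Let $\beta$ be the product of $\zeta^{(\mu,\mu')}$, with exponent read modulo $\ell$, and a bicharacter of $\Lambda'$. We assume that $b(\mu,\mu')=\beta(\mu,\mu')\beta(\mu',\mu)$ is nondegenerate on $\Lambda$. This is automatic for Theorem A, where $\Lambda'=0$.

Let $\mathbf U$ be Lusztig's divided power algebra and $\mathbf B$ its negative Borel part. Their modules are always $X$-graded and locally finite. We view them as left comodules over coordinate Hopf algebras $\mathcal O$ and $\mathcal O_B$. Let $\mathcal G$ be the category of finite-dimensional $\mathbf U$-modules.

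The braiding $c_{E,V}:E\otimes V\to V\otimes E$ is $\beta$ times the flip, plus terms that lower the weight in $E$. It is defined for any $\mathbf B$-module $E$ and $\mathbf U$-module $V$.

**(Q1)** [L1, DL, AG] Frobenius pullback $V\mapsto V^{[1]}$ embeds $\mathrm{Rep}\,G$ in $\mathcal G$, and braiding with $V^{[1]}$ is the flip. The algebra $\mathcal O$ is finite over the central Hopf subalgebra $\mathbb C[G]$. The quotient is dual to the small quantum group $\mathfrak u$, which is pointed with group $\widehat\Lambda$. Taking the fibre at a point of $G$ is a tensor equivalence from $\mathbf U$-equivariant $\mathbb C[G]$-modules to $\mathfrak u$-modules. The analogous statements hold for $B$, $\mathbf B$ and the small Borel algebra $\mathfrak b$.

**(Q2)** [AW] Some $\Pi\in\mathcal G$ is a projective generator for $\mathfrak u$, hence for $\mathfrak b$, and $\mathcal O$ is injective over both. Every $\mathbf U$-module $V$ is a quotient of $\Pi\otimes\mathrm{Hom}_{\mathfrak u}(\Pi,V)$, whose second factor is a Frobenius pullback.

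**(Q3)** [RH] Let $\mathrm{Ind}$ be induction from $\mathbf B$ to $\mathbf U$. For dominant $\nu$ we have $R^{>0}\mathrm{Ind}\,\mathbb C_\nu=0$, and $\mathrm{Ind}\,\mathbb C_\nu$ has character $\mathsf D(e^\nu)$, where
$$\mathsf D(f)=\sum_{w\in W}w(f/\mathsf d),\qquad \mathsf d=\prod_{\alpha>0}(1-e^{-\alpha}).$$
Dominant weights generate $\mathbb Z[X]$ over $\mathbb Z[X]^W$. By the tensor identity, $R\mathrm{Ind}\,\mathbb C_\nu$ therefore has Euler character $\mathsf D(e^\nu)$ for all $\nu$.

**(Q4)** [DL] For $X=P$, the algebra $\mathcal O$ is a domain. We use the following consequence. Let $\Delta_\nu$ be the Weyl module of lowest weight $-\nu$. If $f,f'$ are nonzero functionals on $\Delta_\nu,\Delta_{\nu'}$, then $f\otimes f'$ is nonzero on $\Delta_{\nu+\nu'}\subset\Delta_\nu\otimes\Delta_{\nu'}$.

### 2.2. The family

Let $U$ be a Hopf algebra with bijective antipode, finite over a central Hopf subalgebra $Z$. Put $\bar U=U/UZ^+$. Suppose that $F:\mathcal G\to\bar U\text{-mod}$ is an exact tensor functor with two properties.

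**(F1)** Every finite-dimensional $\bar U$-module is a quotient of some $FV$.

**(F2)** On $\mathrm{Rep}\,G$, the tensor functor $F$ is the forgetful functor with trivial action. It carries braiding with $V^{[1]}$ to the flip.

Fix a character $\xi$ of $Z$, and let $\mathcal M=U_\xi\text{-mod}$. The category $\mathcal G$ acts on $\mathcal M$ by $FV\otimes-$.

**Lemma 2.1.** As a $\mathcal G$-module category, $\mathcal M$ is equivalent to the finitely generated $\mathbf U$-equivariant right modules over a $\mathbf U$-module algebra $A$. This algebra is finite over a central copy of $\mathbb C[G]$, and has no nonzero proper $\mathbf U$-stable ideal.

*Proof.* Pass to ind-objects. The modules $FV\otimes U_\xi$ are projective and include a generator. So the right adjoint of $V\mapsto FV\otimes U_\xi$ is exact and faithful. It commutes with direct sums and, by rigidity, with the action of $\mathcal G$. The Barr–Beck theorem gives the equivalence, with
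$$\mathrm{Hom}_{\mathbf U}(V,A)=\mathrm{Hom}_U(FV\otimes U_\xi,U_\xi).$$

For $V\in\mathrm{Rep}\,G$ and $f\in V^*$, the map $f\otimes1$ gives a morphism $V^{[1]}\to A$. By (F2), these morphisms assemble to a central algebra map $\mathbb C[G]\to A$. Under the equivalence,
$$f\otimes1:V^{[1]}\otimes M\to M\quad\text{becomes}\quad v\otimes m\mapsto m\cdot\big(h\mapsto f(hv)\big).\tag{2.1}$$
The $G$-equivariant $\mathbb C[G]$-module $\mathrm{Hom}_{\mathfrak u}(\Pi,A)$ is free on its space of invariants $\mathrm{Hom}_{\mathbf U}(\Pi,A)$, which is finite-dimensional. So $A$ is finite over $\mathbb C[G]$ by (Q2).

Let $0\ne M\in\mathcal M$. Then $U_\xi$ is a quotient of $(U_\xi\otimes M^*)\otimes M$, and the first factor is a $\bar U$-module. By (F1), $A$ is a quotient of some $V\otimes M$. Thus every nonzero equivariant $A$-module is faithful, which proves the last assertion. ∎

Let $\mathcal N$ be the category of finitely generated $\mathbf B$-equivariant right $A$-modules. The group $X$ acts on it by the *twists* $\mathbb C_\mu\otimes-$. Coherent sheaves on $\mathcal B$, viewed as $B$-equivariant $\mathbb C[G]$-modules, act by tensor product over $\mathbb C[G]$. Twisting by $\ell P$ is tensoring with line bundles.

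The functor $\mathrm{Hom}_{\mathfrak b}(\Pi,-):\mathcal N\to\mathrm{Coh}\,\mathcal B$ is exact, faithful and $\mathrm{Coh}\,\mathcal B$-linear. Its left adjoint is $\mathcal F\mapsto\Pi\otimes\mathcal F\otimes_{\mathbb C[G]}A$. By Barr–Beck again,
$$\mathcal N\simeq\mathrm{coh}\,\mathcal A$$
for a coherent sheaf of algebras $\mathcal A$ on $\mathcal B$.

**Lemma 2.2.** For each $x\in\mathcal B$, the group $\Lambda$ acts transitively on the simple objects of $\mathcal N$ supported at $x$.

*Proof.* Write $x=hB$. By (Q1), these are the simple $\mathfrak b$-equivariant modules over the fibre $A_h$, and $A_h$ has no nonzero proper $\mathfrak u$-stable ideal. Let $N$ be one of them. Its annihilator $I$ is the kernel of the equivariant module map $A_h\to{}^*N\otimes N$ adjoint to the action.

The coaction gives an algebra map $A_h\to\mathfrak u^*\otimes A_h/I$. Its kernel is a proper $\mathfrak u$-stable ideal, so it is injective. It sends $I$ into $\ker(\mathfrak u^*\to\mathfrak b^*)\otimes A_h/I$. This ideal is nilpotent, because $\mathfrak b$ contains the coradical of $\mathfrak u$. So $I$ is nilpotent and kills every simple object $N'$.

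Since $N'$ contains a $\mathfrak b$-eigenvector, it is a quotient of some $\mathbb C_\mu\otimes A_h/I$. That module embeds in $\mathbb C_\mu\otimes{}^*N\otimes N$, whose composition factors are twists of $N$. ∎

Let $\Lambda_x\subset\Lambda$ be the common stabilizer of these simple objects.

**Theorem C (integration formula).**
$$|\mathrm{Irr}\,U_\xi|=\frac1{|W|}\int_{x\in\mathcal B}[\Lambda:\Lambda_x].$$

## 3. Proof of the integration formula

Fix a prime $p$ larger than $3$, $|W|$, $|\Lambda|$ and all fibre dimensions of $\mathcal A$. Put $k=\overline{\mathbb F}_p$. Let $\mathsf K$ denote Quillen K-theory modulo $p$, with the Bott element inverted and scalars extended to $k$. We regard it as $\mathbb Z/2$-graded.

It satisfies localization, dévissage, additivity and derived invariance [Q, TT]. For a smooth complex variety it agrees with topological K-theory with coefficients in $k$ [Th, §4]. In particular, $\mathsf K(\mathcal M)$ is even, and the simple modules form a basis.

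For locally closed $S\subset\mathcal B$, put $\mathsf K_S=\mathsf K(\mathrm{coh}\,\mathcal A|_S)$. A subscript $\psi$ denotes the generalized eigenspace of a character $\psi:X\to k^\times$.

**Lemma 3.1.** The space $\mathsf K_S$ is finite-dimensional, and $\Lambda_x$ is constant on the strata of a finite stratification. Let $S(\psi)$ be the set of $x\in S$ for which $\psi$ factors through $\Lambda/\Lambda_x$. Then $(\mathsf K_S)_\psi$ has Euler characteristic $\mathrm{eu}(S(\psi))$, and it vanishes if $S(\psi)$ is empty.

*Proof.* By localization and noetherian induction, we may replace $S$ by any nonempty open subset. By dévissage, we may divide $\mathcal A$ by its nilradical. We may therefore assume that $S$ is smooth, connected and affine, and that $\mathcal A$ is Azumaya over a finite étale cover $\tilde S$. We may also assume that $\mathcal A$ is free over each component of $\tilde S$, of rank $d^2$, with $d$ locally constant.

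Let $\iota=\mathcal A\otimes_{\mathcal O_{\tilde S}}-$. Both composites of $\iota$ with the forgetful functor are sums of $d^2$ copies of the identity. So $d^{-1}\iota:\mathsf K(\mathrm{Coh}\,\tilde S)\to\mathsf K_S$ is an isomorphism.

A twist is given by a Morita bimodule covering a deck transformation. Between components with degrees $d$ and $d'$, this bimodule has rank $dd'$. After shrinking $S$, the sum of $d$ copies of it is $\mathcal A^{d'}$ as a left module. Hence $d^{-1}\iota$ intertwines deck transformations with twists.

The points of $\tilde S$ over $x$ are the simple objects at $x$. By Lemma 2.2, $\tilde S\to S$ is a torsor under $\Lambda/\Lambda_x$. Each isotypic part of $H^*(\tilde S,k)$ is the cohomology of a rank one local system on $S$, and so has Euler characteristic $\mathrm{eu}(S)$. The Atiyah–Hirzebruch spectral sequence finishes the proof. ∎

Write $\pi^*$ for restriction $\mathcal M\to\mathcal N$, and $\pi_*=R\mathrm{Ind}$.

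**Proposition 3.2.** The map $f\otimes a\mapsto f\pi^*a$ is an isomorphism
$$k[P]\otimes_{k[P]^W}\mathsf K(\mathcal M)\xrightarrow{\ \sim\ }\mathsf K(\mathcal N),$$
and $\pi_*(f\pi^*a)=\mathsf D(f)\,a$.

Since $k[P]$ is free of rank $|W|$ over $k[P]^W$, this and Lemma 3.1 prove Theorem C.

*Proof.* The pairing $\mathsf D(ff')$ on $\mathbb Z[P]$ over $\mathbb Z[P]^W$ has dual bases $a_i,b_i$ for $1\le i\le|W|$ [KL, 1.6]. Thus $f=\sum_i a_i\mathsf D(b_if)$. The formula for $\pi_*$ follows from (Q3) and the tensor identity. It therefore suffices to prove
$$y=\sum_i a_i\,\pi^*\pi_*(b_iy)\qquad(y\in\mathsf K(\mathcal N)).\tag{3.1}$$

*Step 1: kernels.* A *kernel* is a finitely generated right $\mathcal O$-module $\mathcal E$ in the category of $\mathcal O_B$-bicomodules. Let $\mathcal E*N$ be the derived cotensor product. It is computed by the cobar complex $\mathcal E\otimes\mathcal O_B^{\otimes\bullet}\otimes N$, on which $A$ acts diagonally through its coaction. This complex is exact in both variables, and
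$$\mathcal O_B*N=N,\qquad \mathcal O*N=\pi^*\pi_*N.$$
Twisting the two coactions of $\mathcal E$ by weights twists the output and the input.

As a comodule, $\mathcal E$ is a summand of $\mathcal E\otimes\mathcal O$, so it is $\mathfrak b$-injective. Hence the cohomology of $\mathcal E*N$ is
$$H^\bullet\big(B,(\mathcal E\otimes N)^{\mathfrak b}\big),\tag{3.2}$$
which vanishes above degree $\dim\mathcal B$.

Every kernel is a quotient of an iterated extension of twists of $\mathcal O$. Likewise every $N$ is a quotient of an iterated extension of twists of $A$. Descending induction on the degree, with (Q3), now gives two facts. First, (3.2) is finitely generated over $A$. Second, $\mathcal E*\mathbb C_\nu$ is a finite-dimensional module $\mathcal E_\nu$ in degree zero for all sufficiently dominant $\nu$.

By additivity, the Grothendieck group $\mathcal K$ of kernels acts on $\mathsf K(\mathcal N)$. We prove (3.1) as an identity in $\mathcal K$. For this we may take $X=P$, since the general identity follows by tensoring with $\mathbb C\Lambda'$.

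*Step 2: under left twisting, $\mathcal K$ is generated over $\mathbb Z[P]$ by $|W|$ elements.* The support of a kernel in $G$ is a union of Bruhat cells.

Fix $w\in W$. For dominant $\nu$, let $c_\nu$ span the weight space $w\nu$ of $\mathcal O_\nu=\mathrm{Ind}\,\mathbb C_\nu\subset\mathcal O$. Up to nonzero scalars, $c_\nu c_{\nu'}=c_{\nu+\nu'}$. The $c_{\ell\nu}$ are the classical extremal sections. They are all nonzero at exactly one $T$-fixed point, whose cell we call $G_w$.

For a subkernel $I\subset\mathcal O$, we claim that
$$G_w\subset\mathrm{supp}(\mathcal O/I)\iff I\text{ contains no }c_\nu.\tag{3.3}$$
If $c_\nu\in I$, then $c_{\ell\nu}\in I$, so the support misses the fixed point. Conversely, suppose it misses that point. Then $I\cap\mathbb C[G]$ contains a section of an ample line bundle that is nonzero there. One weight component of that section is an extremal section, which proves (3.3).

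For sufficiently dominant $\nu$ we have $(I+I')_\nu=I_\nu+I'_\nu$. The weight $w\nu$ has multiplicity one, so condition (3.3) is preserved by sums. Let $I_w$ be the largest subkernel satisfying it. The support of $\mathcal O/I_w$ is $\overline{G_w}$.

Consider kernels supported on $\overline{G_w}$, modulo those supported on its boundary. In this category all objects have finite length. Represent a simple object by a kernel with no subobject supported on the boundary. It contains an eigenvector for both coactions, so the simple object is a twist of some $\mathcal O/I$ satisfying (3.3). By simplicity it is a twist of $\mathcal O/I_w$.

It remains to convert right twists into left twists. Let $E\subset\mathcal O_\nu$ be the image of $c_\nu$ under the part of $\mathbf B$ of nonzero weight. For sufficiently dominant $\nu'$, the space $(E\mathcal O)_{\nu+\nu'}=E\mathcal O_{\nu'}$ does not have the weight $w(\nu+\nu')$. Hence $E\subset I_w$.

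So $c_\nu$ is an eigenvector for both coactions in $\mathcal O/I_w$. It generates a subobject containing $c_{\ell\nu}$, whose support contains $G_w$. In the quotient category, $\mathcal O/I_w$ is therefore isomorphic to its twist by the two weights of $c_\nu$. It follows that the classes $[\mathcal O/I_w]$ generate $\mathcal K$ under left twisting.

*Step 3: characters.* Send a kernel $\mathcal E$ to the function $\nu\mapsto\mathrm{ch}\,\mathcal E_\nu$, considered for sufficiently dominant $\nu$. This is a $\mathbb Z[P]$-linear map on $\mathcal K$.

Its image contains the $|W|$ functions $\mathsf D(b_ie^\nu)$. They are linearly independent, because the sufficiently dominant $e^\nu$ generate $\mathbb Z[P]$ over $\mathbb Z[P]^W$. By Step 2 the map is injective.

The two sides of (3.1) have images $e^\nu$ and $\sum_i a_i\mathsf D(b_ie^\nu)$, which are equal. ∎

## 4. Computing the stabilizers

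### 4.1. Natural maps

For a finite-dimensional $\mathbf B$-module $E$, both $E\otimes N$ and $N\otimes E$ lie in $\mathcal N$. On the latter, $A$ acts through $c_{E,A}$. Multiplication by $\beta(\mu,\mathrm{wt}\,n)$ is an isomorphism
$$s_\mu:\mathbb C_\mu\otimes N\to N\otimes\mathbb C_\mu.$$
For a $\mathbf U$-equivariant $A$-module $M$ and $V\in\mathcal G$, the braiding of $\mathbf U$-modules is an $A$-linear isomorphism $c'_{V,M}:V\otimes M\to M\otimes V$.

The functors $N\mapsto N$, $N\otimes V$ and $V\otimes N$ commute with $E\otimes-$, the last one through $c_{E,V}$. Call a natural map between two of them *compatible* if it respects these identifications.

A compatible map on $\mathcal M$, where $E$ ranges over $\mathcal G$, extends uniquely to a compatible map on $\mathcal N$. Indeed, its value on $A$ determines its value on each $E\otimes A$. It is natural for every morphism $E\otimes A\to E'\otimes A$, since such a morphism factors through $E'\otimes A\otimes A$. Every object of $\mathcal N$ is a cokernel of such a morphism. Identities between compatible maps, including (2.1), persist on $\mathcal N$.

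### 4.2. Leading weights

Order $P$ by an injective real linear functional that is positive on positive roots. The subspaces $V_{\le\mu}$ are then $\mathbf B$-submodules.

Let $N,N'$ be simple, and let $\kappa$ be a nonzero morphism from $\Delta_\nu\otimes N$ or $N\otimes\Delta_\nu$ to $N'$. Its *leading weight* is the least weight $\mu$ of $\Delta_\nu$ on which it is nonzero. By Schur's lemma, its restriction to that weight space is a functional times an isomorphism from $\mathbb C_\mu\otimes N$, or $N\otimes\mathbb C_\mu$, to $N'$.

Call a family $(\kappa_\nu)$ *multiplicative* if $\kappa_{\nu+\nu'}$ is, up to a nonzero scalar, the composite of $\kappa_\nu$ and $\kappa_{\nu'}$ restricted to $\Delta_{\nu+\nu'}$. By (Q4), leading weights in such a family are additive in $\nu$. They are therefore determined by their values for $\nu\in\ell P$.

### 4.3. Bounds on the stabilizer

Let $C_x$ be the set of pairs $(\mu,\eta)$ with the following property. There are isomorphisms $\varphi_N:N\otimes\mathbb C_\mu\to N$, natural in the simple objects at $x$, such that
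$$\varphi_{\mathbb C_\gamma\otimes N}=b(\gamma,\eta)\,(1\otimes\varphi_N)\quad\text{for all }\gamma.$$
Composition makes $C_x$ a group. It contains $\ell P\times\ell P$, so we view it in $\Lambda\times\Lambda$. Then
$$(\mu,\eta)\in C_x\Rightarrow\mu\in\Lambda_x,\qquad (0,\eta)\in C_x\Rightarrow b(\Lambda_x,\eta)=1.\tag{4.1}$$
The second implication holds because $\varphi_N$ is then a scalar depending only on the isomorphism class of $N$.

Compatible maps of leading weight $\mu$ give elements of $C_x$:
$$\begin{aligned}N\otimes\Delta_\nu\to N&\quad\text{gives}\quad(\mu,0),\\ \Delta_\nu\otimes N\to N\otimes\mathbb C_{\mu'}&\quad\text{gives}\quad(\mu-\mu',-\mu).\end{aligned}\tag{4.2}$$
The first is immediate. In the second, twisting $N$ by $\gamma$ multiplies the leading isomorphism by $\beta(\gamma,\mu)^{-1}$. It multiplies $s_\mu^{-1}$ by $\beta(\mu,\gamma)^{-1}$. Their composite therefore changes by $b(\gamma,\mu)^{-1}$.

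## 5. Proof of Theorem A

### 5.1. The total count

Here $\bar U=\mathfrak u$ and $F$ is restriction, so (F1) and (F2) hold. The $R$-matrix can be written with divided powers in either one of its two factors. So both braidings between $V\in\mathcal G$ and a $U$-module $M$ are defined. Put $m_{V,M}=c_{M,V}c_{V,M}$.

For a Frobenius pullback, the $U$-component of the $R$-matrix lies in $Z$. Thus $m_{V^{[1]},M}=g\otimes1$ for an element $g\in G$ depending only on $\xi$. This is our normalization of $g$.

The quantum traces $z_V=\mathrm{tr}_V((\varrho\otimes1)m_V)$, where $\varrho\in T[\ell]$ is the pivotal element, span the Harish-Chandra centre. The character $t$ is $z_V\mapsto\mathrm{ch}_V(t)$.

The hexagon identities and naturality give
$$m_{V,E\otimes M}=c_{E,V}(1\otimes m_{V,M})c_{V,E},$$
$$m_{V\otimes V',M}=(1\otimes m_{V',M})\,c_{V',V}(1\otimes m_{V,M})c_{V',V}^{-1}.$$
Transport $m$ to $A$-modules, and put $d_V=m_V(c'_{V,M})^{-1}:M\otimes V\to V\otimes M$. The first identity says that $d_V$ is compatible, so it extends to $\mathcal N$. The second becomes
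$$d_{V\otimes V'}=(1\otimes d_{V'})(d_V\otimes1).\tag{5.1}$$
By (2.1), $d_{V^{[1]}}$ is given by the matrix-valued function $h\mapsto h^{-1}gh$.

Let $\nu^*$ be the highest weight of $\Delta_\nu$. Composing $d^{-1}$ with the projection onto that weight gives a multiplicative family
$$\Delta_\nu\otimes N\to N\otimes\mathbb C_{\nu^*}.$$
For $\nu\in\ell P$, this map factors through the simple quotient of $\Delta_\nu$, which is a Frobenius pullback. At $x=hB\in Y_w(g)$, it is then the highest weight coordinate of $h^{-1}g^{-1}hv$. Since $h^{-1}g^{-1}h\in Bw^{-1}B$, its leading weight is $w\nu^*$. By §4.2 the same holds for all $\nu$.

By (4.2), $((w-1)\gamma,-w\gamma)\in C_x$ for all $\gamma\in\Lambda$. By (4.1),
$$(w-1)\Lambda\subset\Lambda_x\subset(\Lambda^w)^\perp=(w-1)\Lambda.\tag{5.2}$$
So $[\Lambda:\Lambda_x]=|\Lambda^w|$, and Theorem C proves Theorem A(1).

### 5.2. Central characters

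Now assume that no bad prime divides $\ell$. Identify $\Lambda$ with $T[\ell]$ through $b$. Fix an identification of the $\ell$-th roots of unity in $\mathbb C$ and in $k$, so that elements of $\Lambda$ also give $k$-valued characters.

For a closed subsystem $\Phi'$, the torsion of $Q/\mathbb Z\Phi'$ involves only bad primes. Also, semisimple centralizers in $G$ are connected [SS]. This has two consequences.

First, every $\gamma\in\Lambda$ is conjugate to a *standard* element, meaning one whose centralizer is a standard Levi subgroup.

Second, the centre of a semisimple centralizer is $\ell$-divisible. Let $\Sigma\subset T$ be the set of conjugates of $g_s$. We can then choose $\ell$-th roots $s^{1/\ell}$ for $s\in\Sigma$, central in $Z_G(s)$ and $W$-equivariantly. Every $t$ with $t^\ell\in\Sigma$ is uniquely $s^{1/\ell}\gamma$. Moreover $Z_G(t)=Z_G(s)\cap Z_G(\gamma)$ is a Levi subgroup of $Z_G(s)$.

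Let $n(t)$ be the number of simple modules with character $(\xi,t)$. Put $Y=\mathcal B^g$ and $\tilde K=\mathsf K_Y$. We prove a lower bound for each $n(t)$, and then show that these bounds add up to the total count.

*Step 1: $d_V$ is triangular on simple objects over $Y$.* Let $N$ be simple at $x=hB\in Y$. Let $\delta(V)$ be the least weight $\delta$ such that
$$d_V(N\otimes V_{\le\mu})\subset V_{\le\mu+\delta}\otimes N\quad\text{for all }\mu.$$
By Schur's lemma, each top component is a linear map on weight spaces times an isomorphism of simple objects. So (5.1) gives $\delta(V\otimes V')=\delta(V)+\delta(V')$.

The function $\delta$ does not increase on quotients. It vanishes on Frobenius pullbacks, because $h^{-1}gh\in B$. Applying (Q2) to $V^{\otimes j}$ gives $j\delta(V)\le\delta(\Pi)$ for all $j$. Hence $\delta(V)\le0$.

The diagonal blocks of $d_V$ are thus $\theta_V s_\mu^{-1}$, where $\theta$ is a tensor automorphism of the forgetful functor. On Frobenius pullbacks, $\theta$ is the image $s(x)\in\Sigma$ of $h^{-1}gh$ in $T$. Dividing $\theta$ by an $\ell$-th root of $s(x)$ leaves a group-like element of $\mathfrak u$. So $\theta\in T$ and $\theta^\ell=s(x)$.

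Put $t(N)=\varrho\theta$. The computation following (4.2) gives $t(\mathbb C_\gamma\otimes N)=\gamma\,t(N)$.

*Step 2: this parameter is the central character.* Let $\mathcal N^t$ consist of the objects supported on $Y$ on which every $d_V$ is triangular, with diagonal given by $\theta=\varrho^{-1}t$. It is closed under subquotients, finite sums and tensoring with line bundles.

Let $\mathcal I_t\subset\mathcal A$ be the common annihilator of the simple objects with parameter $t$. Then $\mathcal A/\mathcal I_t\in\mathcal N^t$, because its maps to these simple objects are jointly injective. By the Nullstellensatz, a power of $\bigcap_t\mathcal I_t$ kills any given object supported on $Y$.

The diagonal blocks are natural endomorphisms that separate different values of $t$. So dévissage applies to $\bigoplus_t\mathcal N^t$, and gives
$$\tilde K=\bigoplus_{s\in\Sigma,\ \gamma\in\Lambda}\tilde K(s,\gamma),\qquad \tilde K(s,\gamma)=\mathsf K(\mathcal N^{s^{1/\ell}\gamma}).$$
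The operator $e^\mu$ shifts $\gamma$ by $\mu$.

Let $N$ be an ind-object of $\mathcal N^t$, with counit $\epsilon:M=\mathrm{Ind}\,N\to N$. Then
$$(1\otimes\epsilon)m_{V,M}=d_{V,N}(\epsilon\otimes1)c'_{V,M}.$$
Both $d$ and $c'$ are triangular on $V$, and the diagonal blocks of the composite are $\mu(\theta)\epsilon$. Taking the quantum trace gives $\epsilon z_V=\mathrm{ch}_V(t)\epsilon$. By adjunction, $z_V$ acts on $M$ by $\mathrm{ch}_V(t)$.

By (3.2), $R\mathrm{Ind}$ is the cohomology of a quasi-coherent sheaf on $\mathcal B$. It can be computed by applying $\mathrm{Ind}$ to the Čech resolution of $N$, whose terms are ind-objects of $\mathcal N^t$. So $\pi_*\mathsf K(\mathcal N^t)$ lies in the span of the simple modules with character $t$.

*Step 3: a Fourier transform.* The kernel of $\pi_*:\tilde K\to\mathsf K(\mathcal M)$ is stable under $k[P]^W$, by the tensor identity. Put $\mathsf q(\gamma)=\beta(\gamma,\gamma)$, a $W$-invariant function. By Step 2, the kernel is also stable under the operator $\Theta$ that multiplies $\tilde K(s,\gamma)$ by $\mathsf q(\gamma)^{-1}$.

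Let $\bar e^\mu$ be the semisimple part of $e^\mu$ on $\tilde K$. Line bundles act unipotently, so these operators represent $\Lambda$. The unipotent part of $e^\mu$ is a power of $e^{\ell\mu}$, so $\bar e^\mu$ still shifts $\gamma$ by $\mu$.

The operator $\Theta'=\sum_{\mu\in\Lambda}\mathsf q(\mu)\bar e^\mu$ is the semisimple part of an element of $k[P]^W$. It therefore preserves $\ker\pi_*$. For $y\in\tilde K(s,0)$ we compute
$$\Theta\Theta'\Theta(\bar e^\gamma y)=\sum_{\gamma'\in\Lambda}b(\gamma,\gamma')^{-1}\bar e^{\gamma'}y.$$
Put $\tilde K(s)=\bigoplus_\gamma\tilde K(s,\gamma)$. The formula shows that $\Theta\Theta'\Theta$ is invertible and maps $\tilde K(s,\gamma)$ onto the generalized eigenspace $\tilde K(s)_\gamma$.

Let $o$ be a $W_\gamma$-orbit in $\Sigma$. The elements $t=s^{1/\ell}\gamma$ for $s\in o$ are all conjugate. Hence
$$n(t)\ \ge\ \dim\pi_*\bigoplus_{s\in o}\tilde K(s,\gamma)\ =\ \dim\pi_*\bigoplus_{s\in o}\tilde K(s)_\gamma.\tag{5.3}$$

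*Step 4: the lower bound.* Let $\gamma$ be standard, with root system $\Phi_\gamma$ and partial flag variety $\mathcal P$. The components of $\mathcal P^{g_s}$ are indexed by the orbits $o$, and component $o$ is a variety $\mathcal P_t$.

Let $S_o\subset\mathcal B$ be the preimage of the $g_u$-fixed locus of component $o$. The $S_o$ are disjoint and closed, with union $\bigcup_{w\in W_\gamma}Y_w(g)$. By (5.2), Lemma 3.1 and localization,
$$\mathsf K(\mathcal N)_\gamma=\bigoplus_oE_o,\qquad E_o=(\mathsf K_{S_o})_\gamma.$$
This space is even by Proposition 3.2. So Lemma 3.1 gives
$$\dim E_o=|W_\gamma|\,\mathrm{eu}(\mathcal P_t^{g_u}).\tag{5.4}$$

The class of the diagonal in $K_0(\mathcal B\times_{\mathcal P}\mathcal B)$ is a sum of external products. Since $g$ acts trivially on $K_0(\mathcal B)$, its pullbacks to $S_o$ along $x\mapsto(x,x)$ and $x\mapsto(x,gx)$ agree. The first pullback acts as $\prod_{\alpha\in\Phi_\gamma^+}(1-e^{-\ell\alpha})$. The second vanishes off $Y$.

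In the completion $\hat{\mathsf R}$ of $k[P]$ at $\gamma$, this product is a unit times $\mathsf d$. Localization therefore shows that
$$\mathsf dE_o\ \subset\ \text{the image of }\bigoplus_{s\in o}\tilde K(s)_\gamma.\tag{5.5}$$

By Proposition 3.2,
$$\mathsf K(\mathcal N)_\gamma=\hat{\mathsf R}\otimes_{\hat{\mathsf R}^{W_\gamma}}K',$$
where $K'$ is the corresponding generalized eigenspace of $\mathsf K(\mathcal M)$. In these terms, $\pi_*(\mathsf df\otimes a)=\sum_{w\in W_\gamma}w(f)a$. Thus $1\otimes\pi_*(\mathsf dy)\equiv|W_\gamma|\,y$ modulo the maximal ideal.

By Nakayama's lemma, projection onto the summand $E_o$ gives a surjection
$$\hat{\mathsf R}\otimes_{\hat{\mathsf R}^{W_\gamma}}\pi_*(\mathsf dE_o)\to E_o.$$
So $\dim\pi_*(\mathsf dE_o)\ge\dim E_o/|W_\gamma|$. With (5.3)–(5.5), this gives $n(t)\ge\mathrm{eu}(\mathcal P_t^{g_u})$.

*Step 5: equality.* By (5.4), $\dim K'=\sum_o\mathrm{eu}(\mathcal P_t^{g_u})$. Let $\gamma$ run over standard representatives of $\Lambda/W$. The spaces $K'$ then add up to $\mathsf K(\mathcal M)$, and the pairs $(\gamma,o)$ run once over the central characters above $\xi$. Hence
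$$\sum_tn(t)=\sum_t\mathrm{eu}(\mathcal P_t^{g_u}),$$
and every inequality is an equality. ∎

## 6. Proof of Theorem B

### 6.1. The linked subdiagram

By [RS, Lemma 3.1], $\tau$ is an automorphism of the diagram $J$. It moves every connected component of $J$, because linked vertices lie in different components. So $J=J^+\sqcup J^-$, where the two halves are mutually disconnected and exchanged by $\tau$. This does not require the linking graph to be bipartite.

The coefficients defining $R$ agree for $i$ and $\tau i$, since $\lambda_{\tau i,i}=-q_{ii}\lambda_{i,\tau i}$ and $q_{\tau i,\tau i}=q_{ii}^{-1}$. Thus $R$ is the product of the unipotent radical of the positive parabolic of type $J$ and a diagonal subgroup of its Levi factors $J^+$ and $J^-$. The Bruhat decompositions of $G$ and of the factor $J^+$ give the description of the orbits $\Omega_w$ in §1.3.

### 6.2. The functor F

Give $\Lambda$ the bicharacter $((h,\chi),(h',\chi'))\mapsto\chi'(h)$. Its symmetrization $b$ is nondegenerate, and $L^\perp=L$.

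Take $\ell=N_i$ on the component of $i$, and choose $\zeta$ with $q_{ii}=\zeta^{(\alpha_i,\alpha_i)}$. By (H), the map $\alpha_i\mapsto(g_i,\chi_i)$ embeds $Q/\ell Q=P/\ell P$ as a nondegenerate subgroup of $\Lambda$. Let $\Lambda'$ be its orthogonal complement.

We are now in the setting of §2.1. Our bicharacter has the same diagonal values as $\beta$. So the two braidings differ only by rescaling tensor products on weight spaces, and the rescaling is trivial on $\ell P$.

Lift $X\to\Lambda$ to a homomorphism $\mu\mapsto(g_\mu,\chi_\mu)\in\Gamma\times\widehat{\bar\Gamma}$ with $g_{\alpha_i}=g_i$. The obstruction lies in $\mathrm{Ext}^1(X/Q,\Gamma_0)$, and vanishes after enlarging the central group $\Gamma_0$. Doing so, and extending $\xi$, does not change $U_\xi$.

Write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. The $R$-matrix makes each $V\in\mathcal G$ a Yetter–Drinfeld module over $U(\mathcal D,0)$, compatibly with tensor products and braidings. For $v$ of weight $\mu$, the coaction is
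$$v\mapsto g_\mu\otimes v+\sum_ix_ig_{\mu-\alpha_i}\otimes\partial_iv+\cdots.$$
Here $x_i$ and $\partial_i$ are Lusztig's raising and lowering operators, rescaled on weight spaces. They satisfy
$$(\partial_jx_i-q_{ij}x_i\partial_j)v=\delta_{ij}(1-q_{ii}^{\mu_i})v.$$

Define divided powers using $(n)_q!=\prod_{j\le n}\frac{1-q^j}{1-q}$ with $q=q_{ii}$. The coefficient of $x_i^n$ in the coaction is $\partial_i^{(n)}$. On a lowest weight vector with $\mu_i=-n$, the relation above gives
$$\partial_i^{(n)}x_i^{(n)}v=(q-1)^nq^{-n(n+1)/2}v.$$
Choose the Chevalley generators so that $\partial_i^{(N_i)}=\mathsf f_i$ on Frobenius pullbacks. Then $x_i^{(N_i)}=(q_{ii}-1)^{N_i}\mathsf e_i$ there. On these modules the coaction takes values in $Z$, and it identifies $\mathbb C[x_\alpha^N]$ with the functions on the unipotent radical of $B$ [DL]. Thus
$$\xi(v_{-1})v_0=g(\xi)v\qquad(v\in V^{[1]}).\tag{6.1}$$

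The algebra $U$ is a twist of $U(\mathcal D,0)$ by a 2-cocycle $\sigma$; see [Ma] and [RS, §3]. Let $\mathfrak B^\pm$ be the Nichols algebras of $J^\pm$. The cocycle is pulled back from the quotient $(\mathfrak B^+\otimes\mathfrak B^-)\#\mathbb C\bar\Gamma$, where
$$\sigma(a^+a^-h,\ b^+b^-h')=\varepsilon(a^+)\langle a^-,h\cdot b^+\rangle\varepsilon(b^-).$$
Here $\langle\ ,\ \rangle$ is the graded pairing with $\langle x_i,x_j\rangle=\lambda_{ij}$. The cocycle is trivial on each component of the Dynkin diagram. It therefore preserves the Serre relations and $Z$, while producing the linking relations.

Twisting is a braided equivalence of Yetter–Drinfeld categories [MO]. It keeps the coaction and replaces the action by
$$a\cdot_\sigma v=\sigma(a_1,v_{-1})\,\sigma^{-1}((a_2v_0)_{-1},a_3)\,(a_2v_0)_0.$$
So $\Gamma$ and the unlinked generators act as before. On weight $\mu$, the linked generators act by
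$$x_i+\lambda_{i,\tau i}\,\partial_{\tau i}\quad(i\in J^-),\qquad x_i+\lambda_{i,\tau i}\,q_{ii}^{\mu_i}\partial_{\tau i}\quad(i\in J^+).\tag{6.2}$$

Call the resulting functor $F$. It satisfies (F2), because $\sigma$ factors through the quotient by $Z$.

For (F1), note that the Yetter–Drinfeld category of $\bar U$ is the same, up to twist, as for $\lambda=0$. It is therefore equivalent to $\mathfrak u\text{-mod}$. Every $\bar U$-module is a quotient of a Yetter–Drinfeld module, so (Q2) gives (F1).

### 6.3. Invariant functionals

Call a dominant $\nu\in X$ *spherical* if $\chi_\nu=\varepsilon$ and $\nu_i=\nu_{\tau i}$ for all $i\in J$. Spherical weights map onto $L$. Indeed, any lift of an element of $L$ has $\nu_i\equiv\nu_{\tau i}$ modulo $N_i$, and can be adjusted by $\ell P$.

**Lemma 6.1.** For spherical $\nu$, there are $U$-invariant functionals $\phi_\nu$ on $F\Delta_\nu$ with the following properties.

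1. The functional $\phi_\nu$ is nonzero on the weight $-\nu$, and is supported on $-\nu+\sum_{j\in J^+}\mathbb N(\alpha_j+\alpha_{\tau j})$.
2. The restriction of $\phi_\nu\otimes\phi_{\nu'}$ to $F\Delta_{\nu+\nu'}$ is a nonzero multiple of $\phi_{\nu+\nu'}$.
3. For $\nu\in\ell P$, the functional $\phi_\nu$ factors through an $R$-invariant functional on the simple quotient $V^{[1]}$ of $\Delta_\nu$.

*Proof.* Project $\Delta_\nu$ onto its weights in $-\nu+\sum_{j\in J}\mathbb Z\alpha_j$. By (6.2), this layer is a quotient $U$-module on which the unlinked generators vanish. It is the Weyl module for the Levi subgroup of type $J$.

The construction of $F$ applies to that subgroup and is compatible with these projections, since $\sigma$ is pulled back from $J$. The layer factors as $\Delta_\nu^+\otimes\Delta_\nu^-$. Here $\Delta^-_\nu$ has lowest weight $-\sum_{i\in J^-}\nu_i\varpi_i$, and only the quantum group of $J^\pm$ acts nontrivially on $\Delta^\pm_\nu$.

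The group $\Gamma$ and the linked generators generate the multiparameter quantum group of type $J^+$ described in [RS, §3.3]. Let $\dot U_J$ be its divided power form. By (6.2), on $F\Delta^\pm_\nu$ the generator $x_i$ acts as $x_i$ for $i\in J^\pm$, and as $\lambda_{i,\tau i}\partial_{\tau i}$ for $i\in J^\mp$. These operators have divided powers.

Thus $F\Delta^+_\nu$ is a lowest weight Weyl module for $\dot U_J$, and $F\Delta^-_\nu$ is a highest weight Weyl module. Since $\nu$ is spherical, their generating weights are opposite.

There is, up to scalar, a unique map from a Weyl module to the dual Weyl module with the same extremal weight. So $F\Delta_\nu^+\otimes F\Delta_\nu^-$ has a unique $\dot U_J$-invariant functional, up to scalar. It is nonzero on the product of the generators, pairs opposite weights, and factors through the two simple quotients. Define $\phi_\nu$ by this functional. This proves (1).

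On layers, the inclusion $\Delta_{\nu+\nu'}\subset\Delta_\nu\otimes\Delta_{\nu'}$ is, up to scalar, the product of the inclusions for $J^+$ and $J^-$, followed by the braiding of the two middle factors. The two inclusions are $\dot U_J$-linear, because $\sigma$ is trivial on each half.

The braiding is $v\otimes v'\mapsto v_{-1}v'\otimes v_0$ for $v\in F\Delta^+_{\nu'}$. The coaction is the canonical element pairing monomials in the $x_j$ with divided powers of the $\partial_j$. Each $\partial_j$ acts as a multiple of $x_{\tau j}$. So this braiding is the $R$-matrix of $\dot U_J$, and is $\dot U_J$-linear. Uniqueness now gives (2). The scalar is nonzero, as one sees on the lowest weight vector.

For $\nu\in\ell P$, the lowest layer of $V^{[1]}$ is a nonzero quotient of the Levi Weyl module. So $\phi_\nu$ factors through it. On the simple Levi quotient, the element $x_i^{(N_i)}$ of $\dot U_J$ acts by
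$$(q_{ii}-1)^{N_i}\mathsf e_i+\lambda_{i,\tau i}^{N_i}\mathsf f_{\tau i}.$$
The functional is invariant under these elements. It is invariant under the positive root spaces outside $J$ because it is supported on the lowest layer. This proves (3). ∎

### 6.4. The stabilizers

For $M\in\mathcal M$, there are two natural $U$-linear maps $F\Delta_\nu\otimes M\to M$:
$$v\otimes m\mapsto\phi_\nu(v)m,\qquad v\otimes m\mapsto\phi_\nu(v_0)\,v_{-1}m.$$
Transport them to $A$-modules, and compose the second with $(c'_{\Delta_\nu,M})^{-1}$. We obtain
$$\kappa_\nu:\Delta_\nu\otimes M\to M,\qquad\kappa'_\nu:M\otimes\Delta_\nu\to M.$$

The map $\kappa_\nu$ is compatible because $\phi_\nu$ is $U$-invariant. The map $\kappa'_\nu$ is compatible by the hexagon identity. Both therefore extend to $\mathcal N$, and both families are multiplicative by Lemma 6.1(2).

For $\nu\in\ell P$, equations (2.1) and (6.1) show that they are given by the functions $h\mapsto\phi_\nu(hv)$ and $h\mapsto\phi_\nu(g(\xi)hv)$.

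Let $x\in\Omega_w$. The vectors $\alpha+\tau\alpha$, for roots $\alpha$ of $J^+$, form a root system with Weyl group $W_R$. So we may choose $w$ in its coset with $w^{-1}(\alpha_j+\alpha_{\tau j})>0$ for all $j\in J^+$, in the order of §4.2.

By Lemma 6.1(1) and (3), the leading weight of $\kappa_\nu$ at $x$ is $-w^{-1}\nu$ for $\nu\in\ell P$. By §4.2 this holds for all spherical $\nu$. In the same way, if $g(\xi)x\in\Omega_v$, then $\kappa'_\nu$ has leading weight $-v^{-1}\nu$ for a suitable representative $v$.

By (4.2), the group $C_x$ contains $(\mu,-\mu)$ for $\mu\in w^{-1}L$, and $(\mu,0)$ for $\mu\in v^{-1}L$. It therefore contains $(0,\mu)$ for $\mu$ in the intersection. By (4.1) and $L^\perp=L$,
$$v^{-1}L+w^{-1}L\ \subset\ \Lambda_x\ \subset\ (v^{-1}L\cap w^{-1}L)^\perp=v^{-1}L+w^{-1}L.$$
Hence $[\Lambda:\Lambda_x]=|v^{-1}L\cap w^{-1}L|$, and Theorem C gives Theorem B. ∎
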